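\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Ent}{\mathbf H}
\newcommand{\wcol}{\operatorname{wcol}}
\newcommand{\WR}{\operatorname{WReach}}

\title{\textbf{The query complexity of testing \emph{general planar graphs}\\ with one-sided error\\ (What do forbidden subgraphs cost?)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj and Sohler showed that one-sided error testing of planar graphs with arbitrary degrees, in the random neighbor oracle model, amounts to searching for forbidden subgraphs. Their bound for testing $H$-freeness is doubly exponential in $|V(H)|/\eps$. We prove that \emph{for every fixed $H$, $\eps^{-1-o(1)}$ queries suffice}. The exponent $1$ is optimal, and the upper bound holds in every class of bounded expansion.

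We also study forbidden subgraphs of growing size. In minor-free graphs a singly exponential dependence on $|V(H)|$ suffices, and a dependence of the form $2^{|V(H)|^{\Omega(1)}}$ is necessary. Finally, we answer a question of Esperet and Norin: in general planar graphs bipartiteness is testable with $\mathrm{poly}(1/\eps)$ queries, whereas $3$-colorability requires $(1/\eps)^{\Omega(\log(1/\eps))}$ queries.
\end{abstract}

\section{Introduction}

A property tester has to tell graphs that have a property from graphs that are $\eps$-far from it, using few queries \cite{GGR}. For planar graphs of bounded degree this can often be done efficiently: every monotone property closed under disjoint unions has a one-sided error tester with $\mathrm{poly}(1/\eps)$ queries \cite{KSS,LS}. Without a degree bound, the known results are mostly qualitative.

The central one is due to Czumaj and Sohler \cite{CS}. A property of planar or minor-free graphs has a constant-query one-sided error tester in the random neighbor oracle model exactly when, for every $\eps$, testing it reduces to testing for a finite family of forbidden subgraphs. Their main technical theorem is that $H$-freeness is testable for every $H$. They report a query complexity doubly exponential in $|V(H)|/\eps$.

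\paragraph{Subgraph-freeness.}
Humeau et al.\ \cite{HKMPV} and Awofeso et al.\ \cite{AGLLR} extended that theorem to classes of bounded expansion, and Lachish et al.\ \cite{LLNR} determined what remains testable under bounded degeneracy. These papers aim at independence of the input size. The exponent of $1/\eps$ obtained from the analysis in \cite{HKMPV} grows exponentially with $|V(H)|$. For induced subgraphs of outerplanar graphs, Peng and Yu \cite{PY} recently gave a two-sided error tester with $\eps^{-O_H(1)}$ queries.

\paragraph{Colorability.}
Czumaj, Monemizadeh, Onak, and Sohler \cite{CMOS} tested bipartiteness of general planar graphs with $2^{2^{\mathrm{poly}(1/\eps)}}$ queries. Esperet and Norin \cite{EN} proved that all monotone properties of minor-free graphs are testable, with a tower-type bound for planar $3$-colorability. They asked whether $\mathrm{poly}(1/\eps)$ queries suffice for these coloring problems.

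\subsection{Basic notation}

The input is a simple graph $G=(V,E)$ with $V=\{1,\dots,n\}$ and $m$ edges. It is \emph{$\eps$-far} from a property if more than $\eps n$ edges must be changed to obtain the property. The tester knows $n$. A query to the \emph{random neighbor oracle} at $v$ returns an independent uniform neighbor of $v$, or reports that $v$ is isolated. A tester has \emph{one-sided error} if it always accepts graphs with the property and rejects $\eps$-far graphs with probability at least $\frac23$. Subgraphs need not be induced.

Given a linear order on $V$, let $\WR_r(v)$ be the set of vertices $u$ for which some walk from $v$ to $u$ of length at most $r$ has $u$ as its least vertex. The \emph{weak coloring number} $\wcol_r(G)$ is the minimum over all orders of $\max_v|\WR_r(v)|$. For the class of inputs under consideration, $W(r)$ denotes the supremum of $\wcol_r$. Note that a subgraph with $a$ vertices has at most $W(1)a$ edges.

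\begin{fact}\label{fact:wcol}
A class has bounded expansion if and only if $W(r)<\infty$ for all $r$ \cite{Zhu}. For $K_h$-minor-free graphs $W(r)=O_h(r^{h-1})$, and for planar graphs $W(r)=O(r^3)$ \cite{HOQRS}.
\end{fact}

\subsection{Our results}

Our main result determines the exponent of $1/\eps$ in the theorem of Czumaj and Sohler.

\begin{theorem}\label{thm:main}
Fix a class of bounded expansion and a finite family $\HH$ of graphs with at most $k$ vertices each. On this class, $\HH$-freeness is testable with one-sided error using
\[
\frac1\eps\cdot 2^{O\left((\log(2/\eps))^{1-2^{-k}}\right)}=\eps^{-1-o(1)}
\]
random neighbor queries. The hidden constant depends only on $k$ and the class.
\end{theorem}

On planar graphs, $\Omega(1/\eps)$ queries are necessary for every fixed planar $H$ with an edge. Indeed, that many are needed to distinguish the empty graph from $\lfloor\eps n\rfloor+1$ disjoint copies of $H$ placed on random vertices.

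In the characterization of \cite{CS} the forbidden graphs may grow as $\eps$ decreases, so the dependence on their size matters too. It can be made singly exponential, but not polynomial.

\begin{theorem}\label{thm:size}
\textup{(a)} On any fixed proper minor-closed class, and for any family $\HH$ of graphs with at most $k$ vertices, $\HH$-freeness is testable with one-sided error using $k^{O(k^2)}\eps^{-O(k)}$ random neighbor queries.

\textup{(b)} For infinitely many $k$ there is a $k$-vertex graph $H$ such that testing $H$-freeness of planar graphs requires $2^{\Omega(k^{1/6})}$ queries for some $\eps=\Theta(1/k)$.
\end{theorem}

The question of Esperet and Norin has different answers for two and for three colors.

\begin{theorem}\label{thm:bip}
Bipartiteness is testable with one-sided error using $\widetilde O(\eps^{-20})$ random neighbor queries on planar graphs, and $\widetilde O_h(\eps^{-4h-4})$ on $K_h$-minor-free graphs.
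\end{theorem}

\begin{theorem}\label{thm:col}
Testing $3$-colorability of planar graphs requires $(1/\eps)^{\Omega(\log(1/\eps))}$ queries.
\end{theorem}

Both lower bounds also hold for two-sided error testers that may query degrees and $i$th neighbors.

\subsubsection{Overview: Testing with almost linearly many queries}

A graph that is far from $H$-free has $\Omega(\eps n)$ edge-disjoint copies of $H$. At each vertex of a copy, however, only an $\eps$-fraction of the edges may be useful. A breadth-first search of fixed breadth then pays a factor of $1/\eps$ at every level.

We take from \cite{CS} the idea of contracting the vertices of $H$ one at a time into hyperedges. There the contractions occur only in the analysis. Our tester performs them, and it maintains a procedure that samples the hyperedges at a given vertex.

The new ingredient is a \emph{filter} applied before each contraction. When a hyperedge is sampled, its vertices race to sample it again, and the hyperedge is likely to be kept only if the race is long. A race ends as soon as its fastest runner finishes. As in the bound of Chiba and Nishizeki \cite{CN} on $\sum_{uv\in E}\min(\deg u,\deg v)$, sparsity therefore makes races cheap on average. Repeated filtering destroys nearly all hyperedges. Just before a typical copy is damaged, one of its vertices has few useless hyperedges left, and that vertex can be contracted at little cost.

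\subsection{Organization of the paper}

Section~\ref{sec:frame} sets up the framework. Sections~\ref{sec:filter} and~\ref{sec:next} describe filtering and contraction, and Section~\ref{sec:finish} completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:size}--\ref{sec:col} prove Theorems~\ref{thm:size}--\ref{thm:col}.

\section{Testing $H$-freeness: the framework}\label{sec:frame}

Let $H$ be connected, with $k\ge2$ vertices. Let $\chi$ be a coloring of $V$, known to the algorithm, whose colors include the vertices of $H$. An embedding $h$ of $H$ in $G$ is a \emph{colored copy} if $\chi(h(i))=i$ for all $i$. We will deduce Theorem~\ref{thm:main} from the following lemma, in which $\lambda=\log_2(2/\eps)$.

\begin{lemma}\label{lem:main}
If $G$ belongs to a fixed class of bounded expansion and has at least $\eps n$ edge-disjoint colored copies of $H$, then a colored copy can be found with probability at least $\frac12$ using $\eps^{-1}2^{O(\lambda^{1-2^{-k}})}$ queries.
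\end{lemma}

\subsection{Adding a root}

Take an order witnessing $\wcol_1(G)\le W(1)$. The largest vertex of a copy is joined, in that copy, to a smaller vertex. So each vertex is the largest in at most $W(1)$ of the edge-disjoint copies. Hence there are a color $i_0$ and a family $\F_0$ of at least $\eps n/(kW(1))$ of the copies whose vertices $h(i_0)$ are distinct. The algorithm tries every $i_0$.

Let $H^+$ be $H$ with a new vertex $0$ joined to $i_0$, and put $p=|E(H^+)|$. Let $G^+$ consist of the non-isolated part of $G$ and a \emph{root} $o$ of color $0$, joined to all other vertices. Then $\F_0$ is a family of edge-disjoint colored copies of $H^+$ in $G^+$. Put $w(o)=n$, and $w(x)=\deg_G(x)$ for $x\ne o$.

\subsection{Parts, links, and samplers}

Let $X\subseteq V(H)$ be the set of colors contracted so far. It divides the edges of $H^+$ into at most $p$ \emph{parts}. A part is either an edge with no end in $X$, or a component of $H[X]$ together with all edges incident to it. The \emph{boundary} $\partial\tau$ of a part $\tau$ is the set of its vertices outside $X$.

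A \emph{link} is a part $\tau$ together with a color-preserving map $\partial\tau\to V(G^+)$. The vertices of the link are the images of this map. A \emph{witness} for the link is a color-preserving embedding of $\tau$ that extends the map. If $X\ne V(H)$, then every link has a non-root vertex, because $H$ is connected.

A colored copy has one link for each part. For a family $\F$ of copies, $\nu_\F(e)$ is the number of copies that have the link $e$, and $\nu_\F(y)$ is the number that contain the vertex $y$.

\begin{definition}[Sampler]
A \emph{sampler} with weights $K(e)\ge0$ provides a randomized procedure, called a \emph{trial}, at every vertex $x$ of $G^+$ with color in $V(H^+)\setminus X$. A trial consists of one or more \emph{steps}, each making at most one query. It returns either nothing or one link containing $x$, with a witness. Each link $e\ni x$ is returned with probability exactly $K(e)/w(x)$. We write
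\[
D(x)=\sum_{e\ni x}K(e),\qquad c(x)=w(x)\cdot\Ex[\text{steps of a trial at }x],\qquad \Gamma=\sum_xc(x),
\]
and call $\Gamma$ the \emph{cost}. The sampler \emph{$\alpha$-covers} $\F$ if $K(e)\ge\alpha\nu_\F(e)$ for all links $e$.
\end{definition}

The weight $K(e)$ must be the same from every vertex of $e$. By Wald's identity, repeating trials at $x$ until $e$ appears takes $c(x)/K(e)$ steps in expectation. To \emph{draw} at $x$ is to repeat trials until some link appears. A draw takes $c(x)/D(x)$ steps in expectation and gives $e$ with probability $K(e)/D(x)$.

A sampler is \emph{supported} on a graph $F$ with vertex set $V$ if the non-root vertices of every link of positive weight form a clique in $F$. Suppose $X\neq V(H)$, and assign each such link $e$ to its largest non-root vertex $y_e$, in an order witnessing $\wcol_1(F)$. Then
\begin{equation}\label{eq:d}
\text{each vertex is assigned at most } d:=p\cdot\wcol_1(F)^k\text{ links.}
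\end{equation}

\subsection{The first sampler}\label{sec:first}

For $X=\emptyset$ the parts are the edges of $H^+$. Each has a \emph{basic trial}.
\begin{itemize}
\item For an edge $ij$ of $H$, at a vertex $x$ of color $i$: query $x$, and return the edge found if its other end has color $j$.
\item For the edge $0i_0$, at a vertex $x$ of color $i_0$: query $x$ twice, and return $xo$ if the answers agree.
\item For the edge $0i_0$, at $o$: pick $v\in V$ uniformly, and return $ov$ if $v$ has color $i_0$ and is not isolated.
\end{itemize}
In each case, every correctly colored edge at $x$ is returned with probability $1/w(x)$. Choosing one of the $p$ parts uniformly, and running its basic trial if applicable, gives a sampler of cost $O(n)$. It is supported on $G$ and $(1/p)$-covers $\F_0$.

\section{Filtering a sampler}\label{sec:filter}

Assume $X\ne V(H)$. Put $\gamma=1/(4k)$ and $A=1+(k+1)^2d$, with $d$ as in \eqref{eq:d}.

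\begin{lemma}\label{lem:filter}
Given a sampler with weights $K_0$ and cost $\Gamma$, and an integer $C\ge2$, one can construct samplers with weights $K_0\ge K_1\ge K_2\ge\cdots$ such that for every $j$:
\begin{enumerate}
\item[(a)] $\Gamma_j\le A^j\Gamma$;
\item[(b)] $\sum_eK_j(e)\le(A/C)^j\Gamma$;
\item[(c)] $K_{j+1}(e)\ge\gamma\min\{K_j(e),\ \min_yD_j(y)/C\}$, where $y$ ranges over the non-root vertices of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We ensure that a trial of sampler $j$ that returns a link takes at least $C^j$ steps. This holds for $j=0$. It gives $C^jD_j(x)\le c_j(x)$, so (b) follows from (a). A trial of sampler $j+1$ at $x$ is as follows.
\begin{quote}
\textsf{Race.} Run a trial of sampler $j$ at $x$. If it returns a link $e$:
\begin{itemize}
\item Choose $b\in\{1,\dots,C^{j+1}\}$ uniformly.
\item At each non-root vertex of $e$, start a fresh sequence of trials of sampler $j$. In each round, advance every sequence by one step. Let $T$ be the first round in which some sequence returns $e$, with any witness. Stop after $\min(T,b)$ rounds.
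\item If $T\ge b$, idle for $C^{j+1}$ steps and return $e$. Otherwise return nothing.
\end{itemize}
\end{quote}
The link is kept with probability $\pi(e)=\Ex[\min(T,C^{j+1})]/C^{j+1}$, which does not depend on $x$. So we obtain a sampler with $K_{j+1}(e)=\pi(e)K_j(e)$.

Given $e$, the race and the idling take in expectation at most
\[
k\,\Ex T+C^{j+1}\pi(e)\le(k+1)\,\Ex T\le(k+1)\,c_j(y_e)/K_j(e)
\]
steps. This enters $\Gamma_{j+1}$ with coefficient $K_j(e)$ for each of the at most $k+1$ vertices of $e$. By \eqref{eq:d},
\[
\Gamma_{j+1}\le\Gamma_j+(k+1)^2\sum_{e:K_j(e)>0}c_j(y_e)\le A\Gamma_j ,
\]
which proves (a).

For (c), assume $K_j(e)>0$, and put $z=\min_yD_j(y)/K_j(e)$ and $N=\lceil z/(2k)\rceil$. The probability that $e$ is among the first $N-1$ links returned by some sequence is at most $k(N-1)/z\le\frac12$. If it is not, then $T\ge NC^j$. Hence $\pi(e)\ge\frac12\min\{1,N/C\}\ge\gamma\min\{1,z/C\}$.
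\end{proof}

\section{Constructing the next sampler}\label{sec:next}

Throughout this section $X\ne V(H)$, and we have a sampler of cost $\Gamma$ that is supported on $F$ and $\alpha$-covers $\F$. Let $C\ge2$ and $L\ge1$ be integers such that
\begin{equation}\label{eq:L}
2^p\Big(\frac A{\gamma C}\Big)^L\Gamma\le\frac{\alpha|\F|}2,
\end{equation}
and put
\[
Q=2^pLk,\qquad B=4QC,\qquad R=CB^p,\qquad u=\lceil R\ln(10p)\rceil .
\]
For a set $\Lambda$ of parts, modify the sampler so that it discards links of all other parts, and apply Lemma~\ref{lem:filter}. We denote the resulting quantities by $K_j^\Lambda$ and $D_j^\Lambda$.

\subsection{Finding a color that can be contracted}

\begin{lemma}\label{lem:color}
There are a set $\Lambda$ of parts, an index $0\le j<L$, a color $i\in V(H)\setminus X$, and a family $\F^*\subseteq\F$ with $|\F^*|\ge|\F|/(4Q)$ such that for every $h\in\F^*$, with $y=h(i)$:
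\begin{enumerate}
\item[(i)] $D_j^\Lambda(y)\ge\alpha\gamma^L\nu_{\F^*}(y)$;
\item[(ii)] every link $e$ of $h$ that contains $y$ has $K_j^\Lambda(e)\ge D_j^\Lambda(y)/R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\nu=\nu_\F$. Sort the links of a copy $h$ by increasing $\nu$. Call \emph{light} those that precede the first jump by a factor greater than $B$, or all of them if there is no such jump. Two light values differ by a factor of at most $B^p$. A link of $h$ whose value is at most $B$ times a light value is itself light. Let $\Lambda(h)$ be the set of parts of the light links.

Say that $h$ is \emph{intact at $j$} if $K_j^{\Lambda(h)}(e)\ge\alpha\gamma^j\nu(e)$ for all its light links $e$. Every copy is intact at $0$. For a fixed $\Lambda$, at most $\sum_eK_L^\Lambda(e)/(\alpha\gamma^L)$ copies with $\Lambda(h)=\Lambda$ are intact at $L$. By Lemma~\ref{lem:filter}(b) and \eqref{eq:L}, at least half of the copies are therefore not intact at $L$.

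Each such copy $h$ is intact at some $j<L$ and not at $j+1$. By Lemma~\ref{lem:filter}(c), it has a light link $e_h$ with a non-root vertex $y=h(i)$ such that
\begin{equation}\label{eq:upper}
D_j^{\Lambda(h)}(y)<C\alpha\gamma^j\nu(e_h).
\end{equation}
There are at most $Q$ triples $(\Lambda(h),j,i)$, so a family $\F_1$ of at least $|\F|/(2Q)$ copies shares one triple $(\Lambda,j,i)$. Remove from $\F_1$ all copies through vertices $y$ of color $i$ with $\nu_{\F_1}(y)<\nu(y)/(4Q)$. At most $|\F|/(4Q)$ copies are removed. Let $\F^*$ be the rest.

Fix $h\in\F^*$ and $y=h(i)$. Every copy in $\F_1$ through $y$ is intact at $j$, and its link for the part of $e_h$ is light and contains $y$. Summing over the distinct links that arise in this way gives
\begin{equation}\label{eq:lower}
D_j^\Lambda(y)\ge\alpha\gamma^j\nu_{\F_1}(y),
\end{equation}
which proves (i). By \eqref{eq:upper} and \eqref{eq:lower}, any link $e\ni y$ of $h$ satisfies
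\[
\nu(e)\le\nu(y)\le4Q\,\nu_{\F_1}(y)<4QC\,\nu(e_h)=B\,\nu(e_h).
\]
So $e$ is light, and $K_j^\Lambda(e)\ge\alpha\gamma^j\nu(e_h)/B^p\ge D_j^\Lambda(y)/R$ by \eqref{eq:upper}.
\end{proof}

\subsection{Contracting the color}

Fix $(\Lambda,j,i)$ as in Lemma~\ref{lem:color}. Write $\tilde K,\tilde D,\tilde c$ for the quantities of the corresponding \emph{filtered sampler}, whose cost is at most $A^L\Gamma$. When $i$ is added to $X$, the parts $\tau_1,\dots,\tau_s$ with $i$ on their boundary merge into one part $\sigma$, with $\partial\sigma=\bigcup_a\partial\tau_a\setminus\{i\}$. The other parts do not change.

For each $y$ of color $i$ with $\tilde D(y)>0$, let the \emph{table} $U(y)$ be the set of links obtained in $u$ independent draws at $y$ from the filtered sampler. Tables are chosen once, and the new sampler is defined for fixed tables. Every time $U(y)$ is consulted, the computation that produced it is replayed step by step, and all these steps are counted.

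The algorithm does not compute tables in advance. It stores the transcript of each table's computation, and extends it only when a replay passes its stored end. Oracle answers are independent, so this gives the same distribution as choosing all tables first. It still uses at most one query per step, even if a replay is interrupted by the end of a race.

A new trial at $x$ runs one of the following two branches, each with probability $\frac12$.
\begin{quote}
\textsf{Keep.} Run a trial of the original, unfiltered sampler. Return its link unless the part of that link is one of $\tau_1,\dots,\tau_s$.

\textsf{Merge.} If $\chi(x)\in\partial\sigma$, let $a$ be the first index with $\chi(x)\in\partial\tau_a$, and run a filtered trial at $x$. If it returns a link $e_a$ of part $\tau_a$:
\begin{itemize}
\item Let $y$ be the vertex of $e_a$ of color $i$. For each $b\ne a$, draw a link $e_b$ at $y$ from the filtered sampler.
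\item If each $e_b$ has part $\tau_b$, all $s$ links lie in $U(y)$, and they agree on common colors, return their union without $y$, as a link of part $\sigma$.
\end{itemize}
\end{quote}

\begin{lemma}\label{lem:contract}
This defines a sampler for $X\cup\{i\}$. It is supported on a graph $F'$ with $\wcol_r(F')\le ku\cdot\wcol_{2r+1}(F)$ for all $r$. With probability at least $\frac12$ over the tables, it has cost $\Gamma'$ and $\alpha'$-covers a family $\F'$, where
\[
\Gamma'\le10(k+1)(p+u+1)A^L\Gamma,\qquad\alpha'=\frac{\alpha\gamma^L}{2R^p},\qquad|\F'|\ge\frac{|\F|}{8Q}.
\]
\end{lemma}

\begin{proof}
\emph{Weights.} Distinct parts share only boundary vertices. So the witnesses of $e_1,\dots,e_s$ combine into a color-preserving, and hence injective, map of $\sigma$. Links of unchanged parts keep half their weight. A link $e'$ of part $\sigma$ and a vertex $y$ of color $i$ together determine $e_1,\dots,e_s$. The probability that a trial at $x\in e'$ returns $e'$ is $K'(e')/w(x)$, where
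\begin{equation}\label{eq:new}
K'(e')=\frac12\sum_{y:\ e_1,\dots,e_s\in U(y)}\tilde D(y)\prod_{b=1}^s\frac{\tilde K(e_b)}{\tilde D(y)} .
\end{equation}
This does not depend on $x$.

\emph{Covering.} Let $\F'$ consist of the copies $h\in\F^*$ whose links at $h(i)$ all lie in $U(h(i))$. By Lemma~\ref{lem:color}(ii), each of these links is missed with probability at most $(1-1/R)^u\le1/(10p)$. By Markov's inequality, $|\F'|\ge|\F^*|/2$ with probability at least $\frac45$. If $h\in\F'$ has the link $e'$, then by Lemma~\ref{lem:color} the vertex $y=h(i)$ contributes at least $\alpha'\nu_{\F^*}(y)$ to \eqref{eq:new}. Summing over these vertices gives $K'(e')\ge\alpha'\nu_{\F'}(e')$. The unchanged links are covered because $\alpha'\le\alpha/2$.

\emph{Cost.} Let $\ell(y)$ be the number of steps in the computation of $U(y)$, so that $\Ex\ell(y)=u\tilde c(y)/\tilde D(y)$. Counting each link once for each of its vertices, we get
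\[
\Gamma'\le\Gamma+A^L\Gamma+(k+1)\sum_y\tilde D(y)\Big(p\,\frac{\tilde c(y)}{\tilde D(y)}+\ell(y)\Big).
\]
The expectation is at most $(k+1)(p+u+1)A^L\Gamma$, so the claimed bound holds with probability at least $\frac9{10}$.

\emph{Support.} This is a form of the stability of bounded expansion under augmentations \cite{NO}. Let $S(y)$ be the set of non-root vertices of the links in $U(y)$, and let $S(y)=\{y\}$ if $y$ has no table. Then $y\in S(y)$, $|S(y)|\le ku$, and the other members of $S(y)$ are neighbors of $y$ in $F$. Obtain $F'$ from $F$ by making every $S(y)$ a clique. The new sampler is supported on $F'$.

Fix an order witnessing $\wcol_{2r+1}(F)$, and let $f(v)$ be the least $y$ with $v\in S(y)$. Order the vertices of $F'$ by $f$, breaking ties arbitrarily. Suppose a walk $P$ in $F'$ shows that $z\in\WR_r(v)$. Replace each new edge of $P$ by two edges through the vertex $y$ that created it, and then continue from $z$ to $f(z)$. This gives a walk in $F$ of length at most $2r+1$. In the old order, each of its vertices is at least $f(x)$ for some $x$ on $P$, and $f(x)\ge f(z)$. So $f(z)\in\WR_{2r+1}(v)$ in $F$. Since $z\in S(f(z))$, there are at most $ku\cdot\wcol_{2r+1}(F)$ choices for $z$.
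\end{proof}

\section{Completing the proofs of Lemma~\ref{lem:main} and Theorem~\ref{thm:main}}\label{sec:finish}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Start with the sampler of Section~\ref{sec:first} and perform $k$ contractions. In each one, the algorithm guesses $(\Lambda,j,i)$ uniformly at random. A contraction \emph{succeeds} if the guess is right and the bounds of Lemma~\ref{lem:contract} hold. Given the guesses and tables of earlier, successful contractions, this has probability at least $1/(2Q)$.

Put $\lambda_t=\lambda^{1-2^{-t}}$, so that $\lambda_0=1$ and $\lambda_{t+1}^2=\lambda\lambda_t$. We claim that there are numbers $Z_t=2^{O(\lambda_t)}$, depending only on $\eps$, $k$, and the class, such that after $t$ successful contractions
\[
A/\gamma\le Z_t,\qquad\Gamma\le Z_tn,\qquad\alpha|\F|\ge\eps n/Z_t .
\]
This holds for $t=0$. Given $Z_t$, the algorithm chooses
\[
C=\lceil Z_t2^{\lambda_{t+1}}\rceil,\qquad L=\Big\lceil\frac{\log_2(2^{p+1}Z_t^2/\eps)}{\lambda_{t+1}}\Big\rceil=O(\lambda/\lambda_{t+1}).
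\]
Then \eqref{eq:L} holds, and $(A/\gamma)^L\le2^{O(\lambda_t\lambda/\lambda_{t+1})}=2^{O(\lambda_{t+1})}$. The numbers $Q,B,R,u$ are also $2^{O(\lambda_{t+1})}$. Lemma~\ref{lem:contract} now gives the bounds on $\Gamma$ and $\alpha|\F|$ for $t+1$. Iterating its support bound shows that the new $\wcol_1(F)$ is at most $W(2^{t+2})$ times the product of all factors $ku$ so far. This gives the bound on $A$ and proves the claim.

After $k$ contractions there is a single part, with boundary $\{0\}$, and a single link $e$. Any witness for $e$ contains a colored copy of $H$. If all contractions succeeded, then $K(e)\ge\alpha|\F|$, and trials at $o$ return $e$ after $c(o)/K(e)\le Z_k^2/\eps$ steps in expectation.

The algorithm runs trials at $o$ for $\lceil2Z_k^2/\eps\rceil$ steps. It makes no other queries, since all samplers and tables are evaluated on demand. One such run finds a copy with probability $2^{-O(\lambda_k)}$, so $2^{O(\lambda_k)}$ independent runs suffice.
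\end{proof}

\subsection{Extension to families and to disconnected graphs}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We search for each $H\in\HH$ with at most $n$ vertices, and reject only when a copy is found. Isolated vertices of $H$ can be ignored, and the edgeless case is trivial. If $G$ is $\eps$-far from $\HH$-free, then it is $(\eps/|\HH|)$-far from $H$-free for some $H\in\HH$. A maximal family of edge-disjoint copies of this $H$ has at least $\eps n/(|\HH|k^2)$ members.

As in color-coding \cite{AYZ}, choose $\chi:V\to V(H)$ uniformly. Each copy is colored with probability at least $k^{-k}$. So with probability at least $k^{-k}/2$, at least a $k^{-k}/2$ fraction of the copies is colored. Apply Lemma~\ref{lem:main} to each component of $H$, with the same $\chi$. Colored copies of different components are vertex-disjoint, so together they form a copy of $H$. Repeating $k^{O(k)}$ times gives success probability $\frac23$.
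\end{proof}

\section{Dependence on the size of $H$}\label{sec:size}

\subsection{A singly exponential upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:size}(a)]
Only graphs with at most $W(1)k$ edges can occur in $G$, and there are $k^{O(k)}$ of them. So the reduction of Section~\ref{sec:ext} loses only factors $k^{O(k)}$, in $\eps$ and in the number of repetitions. We may thus work in the setting of Section~\ref{sec:frame}, with $p=O(k)$.

Fix an order witnessing $\wcol_k(G)\le W(k)=k^{O(1)}$. Let $\F\subseteq\F_0$ consist of at least $|\F_0|/k!$ copies that induce the same order on $V(H)$. The algorithm tries all orders, and contracts the colors from largest to smallest.

When $i$ is contracted, call the tuple of links of $h$ at $y=h(i)$ the \emph{configuration} of $h$ at $y$. Its non-root vertices lie in $\WR_k(y)$, so there are at most $W(k)^k$ configurations at $y$. Put $\theta=|\F|/(4mW(k)^k)\ge\eps/k^{O(k)}$. While some configuration at some $y$ is used by at least one but fewer than $\theta w(y)$ copies, delete these copies. At most half of $\F$ is deleted.

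We use no filters or tables, and keep a separate trial for each part, starting with the basic trials. The trial for a merged part at $x$ runs one trial for $\tau_a$ at $x$, as in \textsf{Merge}. It then runs one trial at $y$ for each other $\tau_b$, and returns the union without $y$ if the links agree. Its weights are
\[
K(e')=\sum_yw(y)^{1-s}\prod_{b=1}^sK(e_b).
\]
We claim that $K(e)\ge\theta^{\ell-1}\nu_\F(e)$ for each link of a part with $\ell$ edges. This is clear for $\ell=1$ and basic trials. By induction, a configuration used by $\nu\ge\theta w(y)$ copies contributes at least $\theta^{\ell-s}\nu^sw(y)^{1-s}\ge\theta^{\ell-1}\nu$ to the sum, which proves the claim.

The final trial at $o$ makes at most $2p$ queries. It succeeds with probability at least $\theta^p|\F|/n\ge\eps^{O(k)}k^{-O(k^2)}$.
\end{proof}

\subsection{An exponential lower bound}

Birthday arguments give lower bounds under bounded degeneracy (see \cite{LLNR}). We build one inside a planar graph.

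\begin{proof}[Proof of Theorem~\ref{thm:size}(b)]
Let $s\ge2$ and $N=2^{s-1}$. Take two complete binary trees with $N$ leaves each and a common root. Draw one upward and one downward, level by level, with disjoint subtrees of each tree in disjoint vertical strips. Draw each node $v$ as a short horizontal segment with $2s$ \emph{ports} $(v,j,b)$, where $1\le j\le s$ and $b\in\{0,1\}$, always in the same order. For each tree edge $vv'$ and each index $(j,b)$, join $(v,j,b)$ to $(v',j,b)$ by a straight \emph{wire}.

Two wires cross only if they lead from one node to its left and right child, so each wire has at most $2s$ crossings. Make each wire a path of length $6s$. Its crossing points are among its first $2s$ inner vertices if it leads to a left child, and among its last $2s$ otherwise.

Each leaf $v$ gets a \emph{label} $x\in\{0,1\}^s$ and a \emph{center}, a new vertex joined to the $s$ ports $(v,j,x_j)$. Subdivide each edge at a center once. Replace each edge of a wire by parallel paths of length two, one for each leaf beyond that wire. The resulting graph $G_0$ is planar and bipartite, and has $O(s^3N)$ edges.

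Let $H_0$ consist of two vertices joined by $s$ internally disjoint paths, each as long as a route along wires from an upper center, through the root, to a lower center. Number its $\Theta(s^3)$ vertices $1,2,\dots$, and call them \emph{roles}. Upper and lower centers receive the two end roles. Every other vertex of $G_0$ receives the role given by its position on the $j$th path, where $j$ comes from its wire or port. Crossing points receive two roles.

The two wires through a crossing reach it at positions at least $2s\ge4$ apart. So in a copy of $H_0$ that respects roles, a path cannot change wires at a crossing, and it keeps one index $(j,b)$ throughout. The two centers of the copy therefore have equal labels. Conversely, a perfect matching between upper and lower leaves with equal labels gives $N$ edge-disjoint copies that respect roles.

To enforce the roles, attach to each vertex $a$ of $H_0$ a wheel with $a+3$ spokes, centered at $a$. This gives $H$, with $k=\Theta(s^6)$ vertices. For each vertex of $G_0$ and each of its roles, attach as many such wheels as the largest degree the vertex can have in $G_0$. This gives a planar graph $G$ with $O(s^6N)$ vertices. A wheel is $2$-connected and has a triangle, so each wheel of $H$ must be mapped into a wheel of $G$. A wheel with at least four spokes embeds in another only if they have the same size, and then center goes to center. So every copy of $H$ respects roles.

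Consider two distributions. In the first, the $2N$ leaves get all $2^s$ labels in random order, and $G$ is $H$-free. In the second, a random perfect matching pairs upper with lower leaves, and the pairs get distinct random labels. Then $G$ has $N$ edge-disjoint copies of $H$, so it is $\Omega(1/k)$-far from $H$-free.

The neighborhood of any vertex depends on at most one label. Until both leaves of a pair have been inspected, the labels seen are uniformly random distinct strings in both distributions. With $q<N$ queries, a pair is inspected with probability at most $q^2/(N-q)$. Hence $q=\Omega(\sqrt N)=2^{\Omega(k^{1/6})}$.
\end{proof}

\section{Testing bipartiteness with polynomially many queries}\label{sec:bip}

As in \cite{GR,CMOS}, the tester looks for an odd cycle with random walks. It repeats the following experiment.
\begin{quote}
\textsf{Two-Walks.} Pick a uniform vertex, and stop if it is isolated. With probability $\frac12$, replace it by a random neighbor. Run two independent random walks of length $T$ from it, and reject if their union contains an odd cycle.
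\end{quote}
We analyze it by the entropy method for random walks (see, e.g., \cite{BDKY}). We apply the method to the \emph{least vertex visited}, which has few possible values even when degrees are unbounded.

Let $T\ge8$ be even, and fix an order witnessing $\wcol_T(G)\le W:=W(T)$. Let $(X_t)_{t\in\mathbb Z}$ be the stationary simple random walk, so that $X_0=v$ with probability $\deg(v)/2m$. Let $Y[a,b]$ be the pair consisting of the least vertex among $X_a,\dots,X_b$ and the parity of the last index in $[a,b]$ at which it occurs.

Let $q_t(v)$ be the law of $Y[0,t]$ given $X_0=v$. For $t\le T$ it is supported on $\WR_T(v)\times\{0,1\}$. A bar denotes reversal of the parity, so $Y[1,t+1]$ has law $\bar q_t(X_1)$ given $X_0,X_1$. We write $\|\cdot\|$ for total variation distance.

\begin{claim}\label{cl:min}
The probability that $X_0$ is smaller than all of $X_1,\dots,X_t$ is at most $(t+1)^{-1/2}$.
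\end{claim}

\begin{proof}
Let $g(v)$ be this probability given $X_0=v$. Given $X_0$, the past and the future are independent and have the same law. So $X_0$ is smaller than all $X_j$ with $0<|j|\le t$ with probability $\Ex[g(X_0)^2]$. At most one of any $t+1$ consecutive indices is a strict minimum in this sense. By stationarity, $(\Ex g)^2\le\Ex g^2\le1/(t+1)$.
\end{proof}

Let $\rho(v)$ be the probability that a walk of length $T$ from $v$ contains an odd cycle.

\begin{lemma}\label{lem:smooth}
For some $t<T$ we have $\Ex\|\bar q_t(X_1)-q_t(X_0)\|\le\delta+\Ex\rho(X_0)$, where $\delta=O\big(T^{-1/4}\sqrt{\log(TW)}\big)$.
\end{lemma}

\begin{proof}
Let $T/2\le t<T$ and $a=\sqrt{2/T}$. Put $Y'=\bot$ if $X_0$ is smaller than all of $X_1,\dots,X_{t+1}$. By Claim~\ref{cl:min} this has probability at most $a$. Otherwise $Y[0,t+1]=Y[1,t+1]$, and we let $Y'$ be this common value.

Let $h_t=\Ent(Y[0,t]\mid X_0)$, which lies between $0$ and $\ln(2W)$, and let $\eta$ be the binary entropy of $a$. The variable $Y'$ is determined by $Y[0,t+1]$ and by whether $Y'=\bot$. In turn, it determines $Y[1,t+1]$ unless $Y'=\bot$. Therefore
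\[
\Ent(Y'\mid X_0)\le h_{t+1}+\eta,\qquad\Ent(Y'\mid X_0,X_1)\ge h_t-a\ln(2W).
\]
The differences $h_{t+1}-h_t$ telescope. So for some $t$ in the range, the mutual information $I=I(Y';X_1\mid X_0)$ is $O(T^{-1/2}\log(TW))$. By Pinsker's inequality, the laws of $Y'$ given $(X_0,X_1)$ and given $X_0$ are at expected distance at most $\sqrt{I/2}$. Hence
\[
\Ex\|\bar q_t(X_1)-q_{t+1}(X_0)\|\le\sqrt{I/2}+2a .
\]
Finally, $Y[0,t+1]=Y[0,t]$ unless $X_{t+1}$ is smaller than all of $X_0,\dots,X_t$, or the walk returns to its least vertex after an odd number of steps. By reversibility and Claim~\ref{cl:min}, $\Ex\|q_{t+1}(X_0)-q_t(X_0)\|\le a+\Ex\rho(X_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $G$ be $\eps$-far from bipartite, and let $q=q_t$ be as in Lemma~\ref{lem:smooth}. Let $s_v(z)$ be the more likely parity of $z$ under $q(v)$. Obtain $q^*(v)$ by moving all the mass of each $z$ to that parity. The mass moved is $\mu(v)=\sum_z\min_bq(v)(z,b)$.

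We color $G$ by correlated sampling \cite{KT}. Take one sequence of independent uniform points $(z,\xi)\in V\times[0,1]$. A non-isolated vertex $v$ selects the first point with $\xi\le q(v)(z,0)+q(v)(z,1)$ and receives the color $s_v(z)$.

For an edge $vv'$, put $\Delta=\|\bar q^*(v')-q^*(v)\|$. The points acceptable to at least one end have measure at most $1+\Delta$. Those acceptable to both ends and giving them different colors have measure $1-\Delta$. So the edge is monochromatic with probability at most $2\Delta$. With $f=\rho+2\mu\le2$, we get
\[
\eps n<2m\big(\delta+\Ex f(X_0)\big).
\]
Since $m\le W(1)n$, Fact~\ref{fact:wcol} allows us to choose $T=\widetilde O(\eps^{-4})$ with $2m\delta\le\eps n/2$. Then $\sum_v\deg(v)f(v)\ge\eps n/2$.

Let $M=32W(1)^2/\eps$. At most $2W(1)^2n/M$ edges join two vertices of degree above $M$, and they contribute at most $\eps n/4$ to this sum. The experiment starts at $v$ with probability at least $1/(2nM)$ times the number of other edges at $v$. So $f$ has mean $\Omega(\eps^2)$ at the starting vertex.

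Two walks that reach one vertex at times of different parity contain an odd cycle. By the Cauchy--Schwarz inequality, the experiment therefore rejects from $v$ with probability at least $\max\{\rho(v),\mu(v)^2/W\}=\Omega(f(v)^2/W)$. On average this is $\Omega(\eps^4/W)$. Thus $O(TW(T)/\eps^4)$ queries suffice, and Fact~\ref{fact:wcol} gives the stated bounds.
\end{proof}

\section{A superpolynomial lower bound for $3$-colorability}\label{sec:col}

Codes with large distance and dual distance are hard to test \cite{BHR}, and linear constraints can be encoded in $3$-colorability \cite{BOT}. Making such an instance planar loses a polynomial factor in $\eps$. Using large degrees, we nest logarithmically many instances and pay this factor only once.

\paragraph{The core.}
For large $N$, let $D=\lceil N/12\rceil$. Fix a binary linear code with coordinates $0,\dots,N$ whose distance and dual distance both exceed $D$. A random code of dimension $\lfloor N/2\rfloor$ has these properties with high probability, by the Gilbert--Varshamov argument. Any $D$ coordinates of a uniform codeword are uniform.

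Membership in the code is expressed by a $3$-CNF formula of size $N^{O(1)}$ with auxiliary variables. The standard reduction to $3$-coloring gives a graph with a triangle \textsc{true}, \textsc{false}, \textsc{base}, and a vertex $a_i$ that carries the truth value of coordinate $i$. Add vertices $b_i$ adjacent to \textsc{true} and \textsc{base}. The \emph{pattern} of a colored pair is $1$ if its colors differ, and $0$ otherwise. Over all proper colorings, the patterns of the pairs $(a_i,b_i)$ form exactly the codewords.

Draw this graph with its vertices in generic convex position and each pair $a_i,b_i$ consecutive. Replace the crossings by the crossover gadget of Garey, Johnson, and Stockmeyer \cite{GJS}. A coloring of the old vertices then extends if and only if it was proper. The resulting \emph{core} has size $N^{O(1)}$, and it is planar even with all edges $a_ib_i$ added.

\paragraph{Cells.}
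An \emph{inequality gadget} between $v$ and $v'$ is a $K_4$ with an edge $vv''$ removed, together with the edge $v''v'$. A coloring of $v,v'$ extends to the gadget exactly when the two colors differ. A \emph{cell} has two terminals, a level, and a value $y\in\{0,1\}$.
\begin{itemize}
\item A cell of level $0$ has terminals $a,b$ and two more vertices $c,d$. It is $K_4$ without $ab$ if $y=0$. It consists of the edges $ab$ and $cd$ if $y=1$.
\item For a cell of level $\ell\ge1$, choose a uniform codeword $(y,x_1,\dots,x_N)$ with the given $y$. Replace each edge of the core by $D^\ell$ parallel inequality gadgets. For $1\le i\le N$, attach an independent cell of level $\ell-1$ and value $x_i$, with terminals $a_i,b_i$. The terminals of the new cell are $a_0,b_0$.
\end{itemize}
By induction, a cell is planar even with its terminals joined. Its vertex set does not depend on the values.

\begin{lemma}\label{lem:cell}
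For a cell of level $\ell$ and value $y$:
\begin{enumerate}
\item[(a)] every coloring of the terminals with pattern $y$ extends to a proper $3$-coloring;
\item[(b)] every $3$-coloring with terminal pattern $1-y$ has at least $D^\ell$ monochromatic edges;
\item[(c)] the joint law of the values of any fewer than $D^\ell$ of its level-$0$ cells does not depend on $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements are clear for $\ell=0$, and we use induction.

(a) Color the core with pattern $(y,x_1,\dots,x_N)$, permute the colors to match the terminals, and extend to the gadgets and subcells.

(b) If an edge of the core has equally colored ends, each of its $D^\ell$ gadgets has a monochromatic edge. Otherwise the patterns form a codeword that starts with $1-y$. This codeword differs from $x_1,\dots,x_N$ in at least $D$ places, and each of these subcells has $D^{\ell-1}$ monochromatic edges.

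(c) Fewer than $D$ subcells contain $D^{\ell-1}$ or more of the chosen level-$0$ cells. The values of these subcells are uniform, whatever $y$ is. In every other subcell, the law of the chosen values does not depend on the value of the subcell. Finally, the subcells are independent given their values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
Take a cell of level $\ell=\lceil\log_2N\rceil$, and join its terminals by $D^\ell$ inequality gadgets. This planar graph is $3$-colorable if $y=1$. If $y=0$, at least $D^\ell$ edges must be deleted to make it so.

The cell sizes satisfy $S_\ell\le NS_{\ell-1}+N^{O(1)}D^\ell$. So the graph has at most
\[
N^{O(1)}(\ell+1)N^\ell\le N^{O(1)}12^\ell D^\ell\le N^{O(1)}D^\ell
\]
vertices. For $y=0$ it is therefore $N^{-c}$-far from $3$-colorable, for an absolute constant $c$.

Each vertex lies in at most one level-$0$ cell, so the answer to each query depends on at most one level-$0$ value. By Lemma~\ref{lem:cell}(c), every transcript of fewer than $D^\ell=N^{\Omega(\log N)}$ queries has the same probability for $y=0$ and for $y=1$. It remains to take $N=\lfloor\eps^{-1/c}\rfloor$.
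\end{proof}

By Lemma~\ref{lem:cell}(c), every subgraph of these graphs with fewer than $D^\ell$ edges is $3$-colorable. So for $3$-colorability, the forbidden subgraphs in the characterization of \cite{CS} must themselves have superpolynomial size.

\section{Conclusions}

For a fixed planar graph $H$ with an edge, the query complexity of testing $H$-freeness in general planar graphs is $\eps^{-1+o(1)}$. We do not know whether the lower-order factor in Theorem~\ref{thm:main} can be removed, to give $O(1/\eps)$.

Two further gaps remain. For $\eps=\Theta(1/k)$, the worst case over $k$-vertex graphs $H$ lies between $2^{\Omega(k^{1/6})}$ and $2^{O(k^2\log k)}$. For planar $3$-colorability we have ruled out a polynomial bound, but we have not proved a matching quasi-polynomial one.

\end{document}
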